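\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[equation]{Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Smooth fillings of hyper-K\"ahler degenerations]{A direct proof of the smooth filling theorem for degenerations of hyper-K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

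\begin{abstract}
Koll\'ar, Laza, Sacc\`a and Voisin showed that a projective degeneration of hyper-K\"ahler manifolds whose central fiber has a non-uniruled component can be filled in smoothly after a finite base change. We prove this without the minimal model program, the global Torelli theorem, the surjectivity of the period map, or the deformation theory of singular symplectic varieties. A short induction with multiplier ideals gives a canonical form whose only pole is the non-uniruled component, and the existence of this form makes the monodromy finite. The missing fiber is then obtained from one nearby smooth fiber by three hyper-K\"ahler rotations.
\end{abstract}
\maketitle

\section*{Introduction}
This note is about recognizing the deformation type of a hyper-K\"ahler manifold from a singular specialization. All hyper-K\"ahler manifolds are compact and irreducible. A \emph{projective degeneration} is a flat projective morphism $f:\cX\to\Delta$ to a disk, smooth over $\Delta^*=\Delta\setminus\{0\}$, with connected fibers $X_t$. Nothing is assumed about the singularities of $X_0$. The prototype for the subject is the following theorem.

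\begin{theo}[{Huybrechts \cite[Thm.~4.6]{Huy}}]\label{thhuy}
Birational projective hyper-K\"ahler manifolds are deformation equivalent.
\end{theo}

Koll\'ar, Laza, Sacc\`a and Voisin extended it to degenerations.

\begin{theo}[{\cite[Thm.~0.2]{KLSV}}]\label{thdef}
Let $\cX\to\Delta$ be a projective degeneration of hyper-K\"ahler manifolds. If a multiplicity one component of $X_0$ is birational to a hyper-K\"ahler manifold $Z$, then $X_t$ is deformation equivalent to $Z$ for $t\neq0$.
\end{theo}

The passage from Theorem \ref{thhuy} to Theorem \ref{thdef} is provided by their main result, the smooth filling theorem. Our purpose is to give a simpler proof of it.

\begin{theo}[{\cite[Thm.~0.3]{KLSV}}]\label{thmain}
Let $\cX\to\Delta$ be a projective degeneration of hyper-K\"ahler manifolds, and suppose that some irreducible component of $X_0$, of any multiplicity, is not uniruled. Then there are a finite base change $S\to\Delta$, $t=s^k$, a smooth proper family $\cX'\to S$ of projective hyper-K\"ahler manifolds, and a bimeromorphic map $\cX_S:=\cX\times_\Delta S\dashrightarrow\cX'$ over $S$. This map can be taken to be an isomorphism over $S^*$.
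\end{theo}

\begin{rema}
The last sentence is the refinement obtained in \cite[\S4]{KLSV}. It shows that the monodromy is finite on the whole of $H^*(X_t,\bZ)$.
\end{rema}

As in \cite{KLSV}, Theorem \ref{thmain} is the conjunction of two independent statements.

\begin{theo}[{\cite[Thm.~0.6]{KLSV}}]\label{thmono}
Under the hypotheses of Theorem \ref{thmain}, the monodromy on $H^2(X_t,\bZ)$ is finite.
\end{theo}

\begin{theo}[{\cite[Thm.~0.7]{KLSV}}]\label{thfill}
The conclusion of Theorem \ref{thmain} holds for every projective degeneration of hyper-K\"ahler manifolds with finite monodromy on $H^2(X_t,\bZ)$.
\end{theo}

In \cite{KLSV}, Theorem \ref{thmono} is deduced from semistable reduction and the existence of a relative minimal model \cite{BCHM,Fu11,Lai}. We observe that much less than a minimal model is needed. On an arbitrary smooth model, it is enough to have one form of top degree whose polar divisor is the non-uniruled component. Section \ref{secform} produces this form from vanishing theorems. Its residues on the fibers have $L^2$ norms bounded above and below, and Section \ref{secmono} shows that this is impossible when the monodromy is infinite.

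For Theorem \ref{thfill} there are two proofs in \cite{KLSV}. One finds the central fiber by the surjectivity of the period map \cite{Huy}, and compares its deformations with the $X_t$ by Verbitsky's global Torelli theorem \cite{Ver}. The other combines the minimal model program with Namikawa's results on singular symplectic varieties \cite{Nam}. In Section \ref{secrot} we instead construct all the fibers of the new family, including the central one, from a single fiber $X_\tau$ by three explicit hyper-K\"ahler rotations. The new family coincides with the old one near $\tau$ by construction, so the local Torelli theorem is all we need to compare them. This is done in Section \ref{secproof}.

Apart from foundational facts (resolution of singularities, local deformation theory, cycle spaces), the proof of Theorem \ref{thmono} relies on Kawamata--Viehweg--Nadel vanishing, the uniruledness criterion of \cite{BDPP}, and the nilpotent orbit theorem. The proof of Theorem \ref{thfill} relies on the extension of the period map, Yau's theorem, and Huybrechts' criteria for K\"ahler classes and for projectivity. These results are stated where they are used. Theorem \ref{thhuy} enters only in the deduction of Theorem \ref{thdef}.

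The individual techniques have well-known sources. The induction in Section \ref{secform} is the one introduced by Siu \cite{Siu} for the invariance of plurigenera (see also Kawamata \cite{Kaw}), without its limiting step. The idea of studying non-uniruled components of $K$-trivial degenerations by extending twisted pluricanonical forms is due to Takayama \cite{Tak}. Section \ref{secmono} is close to the criterion of Hayakawa \cite{Hay} and Wang \cite{Wang} for finite Weil--Petersson distance. The chain of three twistor lines through a generic vector is classical, see \cite[Prop.~3.7]{HuyB}. The closest precedent for Section \ref{secrot} is Looijenga's proof of the Torelli theorem \cite{Loo}, in which twistor lines moving in families give local sections of the period map. The cycle space argument of Section \ref{secproof} goes back to Burns--Rapoport \cite{BR}; compare \cite[\S3]{KLSV} and \cite[Prop.~2.3]{Loo}. Our contribution is to show that short forms of these arguments suffice for the whole theorem.

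\section{Canonical forms on degenerations of $K$-trivial manifolds}\label{secform}

In this section $f:\cX\to\Delta$ is a projective degeneration of relative dimension $d\geq1$ with $\cX$ smooth, and $V$ is a smooth component of $X_0$. We shrink $\Delta$ so that $\cX\subset\bP^r\times\Delta$, and denote the hyperplane bundle by $H$. Line bundles are written additively.

\begin{prop}\label{propform}
Suppose that $K_{X_t}$ is trivial for $t\neq0$, and that $V$ has multiplicity one and is not uniruled. Then $\cX$ carries a meromorphic $(d+1)$-form $\eta$ that has a simple pole along $V$, no other pole, and no zero outside $X_0$.
\end{prop}

We will use three general results.
\begin{enumerate}
\item[(a)] The canonical bundle of a non-uniruled projective manifold is pseudo-effective \cite[Cor.~0.3]{BDPP}.
\item[(b)] If $g:\cY\to\Delta$ is a projective morphism from a manifold and $A$ is a $g$-nef and $g$-big line bundle, then $R^1g_*(K_\cY+A)=0$. This is Kawamata--Viehweg vanishing; for the analytic setting see \cite{Nak} or \cite[Thm.~5.1]{Fu22}.
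\item[(c)] If $D$ is an effective $\bQ$-divisor on $V$, with multiplier ideal $\cJ(D)$, and $G$ is a line bundle on $V$ with $G-D$ ample, then $\cO_V(K_V+G+dH)\otimes\cJ(D)$ is globally generated. This is Nadel vanishing combined with Castelnuovo--Mumford regularity \cite[Prop.~9.4.26]{Laz}.
\end{enumerate}
For a line bundle $A$ on $\cX$, let $\fb(A)\subset\cO_V$ be the base ideal of the image of $H^0(\cX,A)\to H^0(V,A|_V)$.

\begin{lem}\label{lemlift}
Suppose that $A$ is ample on $X_t$ for $t\neq0$, and that its base locus lies in $X_0$. Then every section of $\cO_V(K_V+A)\otimes\fb(A)$ extends to a section of $K_\cX+V+A$ on $\cX$.
\end{lem}

\begin{proof}
We may assume that $\fb(A)\neq0$, that is, $V$ is not in the base locus. Choose a projective modification $\mu:\cY\to\cX$, an isomorphism outside the base locus, such that $\cY$ and the strict transform $V'$ of $V$ are smooth and the base ideal of $A$ becomes invertible, say equal to $\cO_\cY(-F)$. The bundle $A'=\mu^*A-F$ is globally generated, and is ample on the fibers over $\Delta^*$. As $\Delta$ is Stein, (b) gives $H^1(\cY,K_\cY+A')=0$. Hence the residue map
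\[
H^0(\cY,K_\cY+V'+A')\longrightarrow H^0(V',K_{V'}+A'|_{V'})
\]
is onto. The given section is an $A$-valued $d$-form on $V$ with coefficients in $\fb(A)$, so its pullback to $V'$ belongs to the right-hand side. Lift it to $\cY$. Since $\mu$ is an isomorphism over the complement of a set of codimension at least two in $\cX$, the lift descends to the required section.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propform}]
Write $X_0=\sum_{i\geq0}m_iV_i$ with $V_0=V$ and $m_0=1$. The sheaf $f_*K_\cX$ is torsion free of rank one, hence free. By base change, a generator restricts to a nonzero, hence nowhere vanishing, section on each $X_t$ with $t\ne0$. Multiplying it by an integral power of $t$, we get a form $\eta$ with
\[
\operatorname{div}\eta=-V+L,\qquad L=\sum_{i\geq1}b_iV_i .
\]
We have to show that $L$ is effective. Put $A_k=(d+2)H+kL$ for $k\geq 0$. Then $A_{k+1}\cong K_\cX+V+A_k$. Moreover Lemma \ref{lemlift} applies to each $A_k$, because $t^jH^0(\cX,A_0)\subset H^0(\cX,A_k)$ for $j\gg0$.

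\smallskip
\emph{Step 1: $\fb(A_m)\neq0$ for every $m\geq1$.} By (a), there is an effective $\bQ$-divisor $D\sim_\bQ K_V+\frac1mH$ on $V$. The ideals $\cJ_k=\cJ(kD)$ are nonzero and decrease with $k$. For $0\leq k\leq m$, the sheaf $\cO_V(A_{k+1})\otimes\cJ_k$ is globally generated, by (c) applied to $kD$ and $G=kK_V+2H$. We claim that
\[
\cJ_k\subset\fb(A_k)\qquad(0\leq k\leq m).
\]
For $k=0$ both sides are $\cO_V$. If the claim holds for some $k<m$, then all sections of $\cO_V(A_{k+1})\otimes\cJ_k$ extend to $\cX$ by Lemma \ref{lemlift}. Therefore $\fb(A_{k+1})\supset\cJ_k\supset\cJ_{k+1}$. The case $k=m$ completes this step.

\smallskip
\emph{Step 2: $L$ is effective.} For a line bundle or divisor $E$ on $\cX$ and a divisor $F$ supported on $X_0$, set $(E\cdot F)=E\cdot F\cdot H^{d-1}$. Since $X_0$ is principal, for $F=\sum x_im_iV_i$ we have Zariski's identity
\[
(F\cdot F)=-\sum_{i<j}(x_i-x_j)^2m_im_j(V_i\cdot V_j).
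\]
As $X_0$ is connected, the pairing is thus negative definite on the space $\bigoplus_{i\geq1}\bR V_i$.

By Step 1, $A_m$ has a section whose divisor does not contain $V$. Write this divisor as $E_m+Z_m$, where $E_m\geq0$ is a combination of the $V_i$ with $i\geq1$, and $Z_m\geq0$ has no component in $X_0$. The numbers $(Z_m\cdot V_i)$ are nonnegative, and $\sum_i m_i(Z_m\cdot V_i)=(A_0\cdot X_0)$ does not depend on $m$. Hence the numbers
\[
\bigl((E_m-mL)\cdot V_i\bigr)=(A_0\cdot V_i)-(Z_m\cdot V_i)
\]
are bounded as $m\to\infty$. By definiteness $E_m-mL$ is bounded, so $L=\lim E_m/m$ is effective.
\end{proof}

\section{Norms of volume forms and proof of Theorem \ref{thmono}}\label{secmono}

From now on $\cX\to\Delta$ is a projective degeneration of hyper-K\"ahler manifolds of dimension $d=2n$. Let $\Lambda$ be the second integral cohomology of a smooth fiber, $q$ its Beauville--Bogomolov form, and $\ell\in\Lambda$ the class of a relatively ample line bundle. The form $q$ has signature $(3,b_2-3)$, we have $q(\ell)>0$, and $\int\alpha^{2n}$ is a fixed positive multiple of $q(\alpha)^n$ (the Fujiki relation); see \cite[\S2]{HuyB}. The period domain
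\[
\cD=\{[\sigma]\in\bP(\Lambda_\bC):q(\sigma)=0,\ q(\sigma,\bar\sigma)>0\}
\]
is identified with the set of oriented positive planes in $\Lambda_\bR$ by $[\sigma]\mapsto\langle\operatorname{Re}\sigma,\operatorname{Im}\sigma\rangle$.

After a finite base change the monodromy $T$ on $\Lambda$ is unipotent \cite[(4.5)]{Sch}. Then $N=\log T$ is nilpotent, is skew for $q$, and kills $\ell$. Write $t=e^{2\pi iz}$ and $y=\operatorname{Im}z$. The nilpotent orbit theorem \cite[(4.9)]{Sch} gives, after shrinking $\Delta$, a holomorphic map $a:\Delta\to\ell^\perp_\bC\setminus\{0\}$ such that
\begin{equation}\label{eqorbit}
H^{2,0}(X_t)=\bC\, e^{zN}a(t),\qquad\text{and}\qquad [e^{zN}a(0)]\in\cD\ \text{ for }y\gg0 .
\end{equation}
Replacing $z$ by $z+1$ changes $e^{zN}a(t)$ by $T$. These vectors therefore define a single-valued holomorphic family of symplectic forms $\sigma_t$ on the fibers $X_t$, $t\neq0$.

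\begin{proof}[Proof of Theorem \ref{thmono}]
Normalize $\cX$, and make a base change that makes $T$ unipotent and has degree divisible by the multiplicity of a non-uniruled component. Then normalize again and resolve singularities. A generically finite cover of a non-uniruled variety is not uniruled. So we may assume that $\cX$ is smooth, that $X_0$ has simple normal crossing support, and that $X_0$ has a non-uniruled component $V$ of multiplicity one. We must prove that $N=0$.

Let $\eta$ be given by Proposition \ref{propform}, and define holomorphic volume forms $\Omega_t$ on the smooth fibers by $\eta=\frac{dt}{t}\wedge\Omega_t$. We claim that for some $C>0$ and all small $t\neq 0$,
\begin{equation}\label{eqbound}
C^{-1}\leq\int_{X_t}\Omega_t\wedge\overline{\Omega}_t\leq C .
\end{equation}
Cover $X_0$ by finitely many coordinate polydisks in $\cX$ on which
\[
t=x_0^{e_0}\cdots x_d^{e_d}\ \text{ with }e_0\geq1,\qquad \eta=h\,\frac{dx_0}{x_0}\wedge dx_1\wedge\dots\wedge dx_d ,
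\]
with $h$ holomorphic and bounded. This is possible because the only pole of $\eta$ is a simple pole along $V$: we take $x_0$ to be an equation of $V$ whenever the polydisk meets $V$. In such a chart $\Omega_t=(h/e_0)\,dx_1\wedge\dots\wedge dx_d$, and the projection of $X_t$ to the coordinates $(x_1,\dots,x_d)$ is at most $e_0$ to one. This gives the upper bound. The lower bound comes from a chart at a general point of $V$, where $t=x_0$ and $h$ does not vanish.

Now write $\Omega_t=g(t)\sigma_t^n$ with $g$ holomorphic on $\Delta^*$, and put $a_0=a(0)$. By \eqref{eqorbit},
\[
q(\sigma_t,\bar\sigma_t)=q\bigl(e^{2iyN}a(t),\overline{a(t)}\bigr)=P(y)+o(1)\quad(t\to0),\qquad P(y):=q(e^{2iyN}a_0,\bar a_0),
\]
where $P$ is a real polynomial that is positive for $y\gg0$. The Fujiki relation for $\sigma_t+\bar\sigma_t$ shows that $\int\sigma_t^n\wedge\bar\sigma_t^n$ is a fixed positive multiple of $q(\sigma_t,\bar\sigma_t)^n$. So by \eqref{eqbound}, the quantity $|g(t)|^2P(y)^n$ stays between two positive constants as $t\to0$. In particular $g$ is bounded, and extends holomorphically to $0$. We have $g(0)\neq0$, since $|t|^2P(y)^n\to0$. Hence $P$ is bounded as $y\to\infty$, and so it is constant. Thus
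\[
q(a_0,\bar a_0)>0,\qquad q(Na_0,\bar a_0)=q(N^2a_0,\bar a_0)=0 .
\]

As $q(a_0)=0$, the space $W=\langle\ell,\operatorname{Re}a_0,\operatorname{Im}a_0\rangle$ is a positive $3$-space, and $W^\perp$ is negative definite. The vector $Na_0$ is orthogonal to $\bar a_0$, and by skewness also to $a_0$ and $\ell$. It therefore lies in $W^\perp_\bC$. Since $q(Na_0,\overline{Na_0})=-q(N^2a_0,\bar a_0)=0$, we get $Na_0=0$. So $N$ vanishes on $W$ and preserves $W^\perp$. A skew nilpotent endomorphism of a definite space is zero, whence $N=0$.
\end{proof}

\section{Lifting the period map by hyper-K\"ahler rotations}\label{secrot}

Let $\fM$ be the moduli space of $\Lambda$-marked hyper-K\"ahler manifolds. It is a possibly non-Hausdorff complex manifold. Its charts are the bases of Kuranishi families, which are universal at each of their points. By the local Torelli theorem, the period map $\cP:\fM\to\cD$ is a local biholomorphism (\cite{Bea}, \cite[\S4]{HuyB}). By Kuranishi's theorem \cite{Kur}, a $C^\infty$ family of complex structures of hyper-K\"ahler type on a fixed marked manifold defines a continuous map to $\fM$.

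Assume in this section that $T=1$. The smooth fibers are then marked by $\Lambda$. By \eqref{eqorbit} with $N=0$, their period map extends holomorphically to $p:\Delta\to\cD$, where
\[
p(t)=\langle u_t,v_t\rangle\subset\ell^\perp,\qquad a(t)=u_t+iv_t .
\]

\begin{prop}\label{proplift}
After shrinking $\Delta$, for every $\tau\in\Delta^*$ there is a holomorphic map $\wt p:\Delta\to\fM$ with $\cP\circ\wt p=p$ and $\wt p(\tau)=[X_\tau]$.
\end{prop}

The essential point is that the disk is chosen before $\tau$, so that the lift through $X_\tau$ reaches the origin.

We first recall hyper-K\"ahler rotation (see \cite[\S4.4]{HuyB}). Let $I$ be a complex structure of hyper-K\"ahler type on a differentiable manifold $M$ marked by $\Lambda$. Say that a positive $3$-space $W\subset\Lambda_\bR$ is \emph{K\"ahler for $I$} if it is spanned by the plane $\cP(I)$ and a K\"ahler class $\kappa$, which we normalize by $q(\kappa)=1$. By Yau's theorem \cite{Yau}, $\kappa$ contains a unique Ricci-flat K\"ahler metric. The complex structures that are parallel for this metric form a $2$-sphere, and $\cP$ maps this sphere bijectively onto the set of oriented planes $\Pi\subset W$. We call the structure with period $\Pi$ the \emph{rotation of $I$ to $\Pi$ inside $W$}. Its K\"ahler class is a unit normal to $\Pi$ in $W$. Hence $W$ is K\"ahler for it as well and, by uniqueness, determines the same metric and the same sphere.

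\begin{lem}\label{lemsmooth}
Let $I_t$, $W_t$ and $\Pi_t\subset W_t$ depend smoothly on a parameter, with $W_t$ K\"ahler for $I_t$. Then the rotation of $I_t$ to $\Pi_t$ inside $W_t$ depends smoothly on $t$.
\end{lem}

\begin{proof}
This is standard, and local in $t$. By Kodaira--Spencer \cite{KS}, the Ricci-flat metric at $t_0$ extends to a smooth family of K\"ahler metrics. Let $\kappa_t$ be the unit normal to $\cP(I_t)$ in $W_t$ that varies smoothly and is K\"ahler at $t_0$. Its harmonic representatives form a smooth family of $(1,1)$-forms, positive at $t_0$ and hence nearby. The Ricci-flat form in $\kappa_t$ solves a Monge--Amp\`ere equation with smoothly varying data, whose linearization is a Laplacian and so is invertible modulo constants. By the implicit function theorem, elliptic regularity and uniqueness, the Ricci-flat metric $g_t$ is smooth in $t$. The rotated complex structure is determined by $g_t$ and its K\"ahler form. That form is the $g_t$-harmonic representative of the oriented unit normal to $\Pi_t$ in $W_t$, so it too is smooth in $t$.
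\end{proof}

We also need the following two results, which rest on the Demailly--P\u{a}un description of the K\"ahler cone.

\begin{theo}[{Huybrechts \cite[Cor.~5.7, Thm.~3.11 and Erratum]{Huy}}]\label{thcone}
Let $X$ be a hyper-K\"ahler manifold.
\begin{enumerate}
\item[(i)] If $X$ has no nonzero integral $(1,1)$-class, then for every real $(1,1)$-class $\kappa$ with $q(\kappa)>0$, one of $\pm\kappa$ is K\"ahler.
\item[(ii)] If $X$ has an integral $(1,1)$-class $\ell$ with $q(\ell)>0$, then $X$ is projective.
\end{enumerate}
\end{theo}

Call $w\in\Lambda_\bR$ \emph{generic} if $w^\perp\cap\Lambda=0$. Generic vectors are dense, as they form the complement of countably many hyperplanes. By (i), if $\cP(I)$ contains a generic vector, then every positive $3$-space containing $\cP(I)$ is K\"ahler for $I$.

\begin{proof}[Proof of Proposition \ref{proplift}]
The vectors $u_0,v_0,\ell$ span a positive $3$-space. Shrink $\Delta$ and choose a neighborhood $U$ of $\ell$ in $\Lambda_\bR$ so that $u_t,v_{t'},w$ span a positive $3$-space for all $t,t'\in\Delta$ and $w\in U$.

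Given $\tau\in\Delta^*$, write $X_\tau=(M,I)$. Since $\ell$ is a K\"ahler class on $X_\tau$, we can choose a generic $w\in U$ whose $(1,1)$-component on $X_\tau$ is K\"ahler. For each $t\in\Delta$, start from $I$ and perform the three rotations
\[
\langle u_\tau,v_\tau\rangle
\xrightarrow{\ \langle u_\tau,v_\tau,w\rangle\ }
\langle u_\tau,w\rangle
\xrightarrow{\ \langle u_\tau,v_t,w\rangle\ }
\langle w,v_t\rangle
\xrightarrow{\ \langle u_t,v_t,w\rangle\ }
\langle u_t,v_t\rangle .
\]
Here the planes are the successive periods, and each arrow is labeled by the $3$-space inside which we rotate. The first rotation is possible by the choice of $w$. The other two are possible because they start from planes containing the generic vector $w$.

We obtain complex structures $I_t$ on $M$ with $\cP(I_t)=p(t)$ for all $t\in\Delta$, including $t=0$. By Lemma \ref{lemsmooth}, the map $\wt p(t)=[(M,I_t)]$ is continuous. It is holomorphic because $p$ is holomorphic and $\cP$ is a local biholomorphism. For $t=\tau$ the three $3$-spaces coincide, so all three rotations take place in one sphere. They end at the period from which they started, and thus $I_\tau=I$.
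\end{proof}

\section{Proof of Theorems \ref{thdef}, \ref{thmain} and \ref{thfill}}\label{secproof}

It remains to carry an isomorphism of families from a neighborhood of $\tau$ to a punctured neighborhood of $0$.

\begin{lem}\label{lemspread}
Let $B\subset\Delta$ be a contractible open set, over which $\cX$ embeds in $\bP^r\times B$. Let $\cY\to B$ be a smooth proper family of hyper-K\"ahler manifolds that is isomorphic to $\cX$ over a small disk around a point $\tau\in B$. Then there are a connected Riemann surface $S$, a finite surjective map $S\to B$, and a bimeromorphic map $\cX_S\dashrightarrow\cY_S$ over $S$ that is an isomorphism over the complement of a discrete closed subset of $S$.
\end{lem}

\begin{proof}
Consider the relative Barlet space \cite{Bar} of compact $d$-cycles in the fibers $X_t\times Y_t$, $t\in B$. The graphs of the given isomorphisms form a section of it near $\tau$. Let $C$ be an irreducible component containing this section.

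The map $C\to B$ is proper. To see this, choose K\"ahler forms $\omega_t$ on $Y_t$ varying smoothly with $t$, using \cite{KS} and a partition of unity on $B$. All cycles in $C$ have the same homology class in $\bP^r\times\cY$, and $[\omega_t]\in H^2(Y_t,\bR)=H^2(\cY,\bR)$ is continuous in $t$. So the volumes of these cycles with respect to $\omega_{\mathrm{FS}}+\omega_t$ are bounded over compact subsets of $B$. By Bishop's theorem (\cite{Bis}, see also \cite{Fuj}), a closed set of cycles with bounded volume and support in a fixed compact set is compact.

Next, $C$ is a curve. A cycle close to the graph over $\tau$ is finite of degree one over both of its smooth factors, so it is again the graph of an isomorphism. These graphs are isolated in their fibers over $B$, because $H^0(Y_t,T_{Y_t})=0$. Hence $\dim C=1$, and the normalization $S$ of $C$ is finite and surjective over $B$.

Let $\Gamma\subset\cX_S\times_S\cY_S$ be the support of the universal cycle. Its projections to $\cX_S$ and $\cY_S$ are proper, and they are isomorphisms over a nonempty open subset of $S$. The locus over which a proper map fails to be an isomorphism is closed analytic. The images of these two loci in $S$ are therefore closed analytic subsets different from $S$, and so are discrete. The component of $\Gamma$ dominating $S$ is the graph of the required map.
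\end{proof}

\begin{proof}[Proof of Theorems \ref{thfill} and \ref{thmain}]
By Theorem \ref{thmono}, it suffices to prove Theorem \ref{thfill}. We are free to shrink $\Delta$, since a filling that is isomorphic to $\cX_S$ over a small punctured disk can be glued to $\cX_S|_{S^*}$. After a base change we have $T=1$. Let $\wt p$ be given by Proposition \ref{proplift}, for some real $\tau>0$.

Choose $0=t_0<\dots<t_m=\tau$ so that $\wt p$ maps each interval $[t_{j-1},t_j]$ into one chart of $\fM$. Pulling back Kuranishi families gives a marked family over a neighborhood of each interval. Two consecutive families have the same classifying map near their common endpoint, so they are isomorphic there by universality. Restrict them to thin rectangles that overlap only near these endpoints. There are no triple overlaps, so the families glue to a smooth proper family $\cY\to B$ over an open rectangle $B\supset[0,\tau]$.

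The maps $\wt p$ and $t\mapsto[X_t]$ are continuous lifts of $p$ that agree at $\tau$. By the local Torelli theorem they agree near $\tau$, and so $\cY$ and $\cX$ are isomorphic near $\tau$. Apply Lemma \ref{lemspread}, and replace $S$ by a small disk around a point over $0$, with a coordinate $s$ such that $t=s^k$. Then $\cX'=\cY_S$ is smooth and proper over $S$, and $\cX_S\dashrightarrow\cX'$ is bimeromorphic and is an isomorphism over $S^*$. In particular the fibers over $S^*$ are projective. The central fiber has period $p(0)\subset\ell^\perp$, so it is projective by Theorem \ref{thcone}(ii).
\end{proof}

We conclude with the deduction of Theorem \ref{thdef}, for which we follow \cite[\S3]{KLSV}.

\begin{proof}[Proof of Theorem \ref{thdef}]
Let $V$ be the given component. The manifold $Z$ is K\"ahler and Moishezon, hence projective, and $V$ is not uniruled because $K_Z$ is trivial. Let $\cX'\to S$ be given by Theorem \ref{thmain}. As $V$ has multiplicity one, $f$ is smooth at a general point of $V$. Thus $V$ is also a component of the central fiber of $\cX_S$, and $\cX_S$ is smooth at its general point.

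Resolve $\cX'\dashrightarrow\cX_S$ by blowing up smooth centers lying over $0\in S$. The resulting proper bimeromorphic morphism to $\cX_S$ is an isomorphism over a general point of $V$. So $V$ is birational either to $X'_0$ or to an exceptional divisor of one of the blow-ups. These divisors are uniruled, so $V$, and hence $Z$, is birational to $X'_0$. By Theorem \ref{thhuy}, $Z$ is deformation equivalent to $X'_0$, and therefore to the fibers $X'_s\cong X_{s^k}$ for $s\neq0$.
\end{proof}

\begin{thebibliography}{KLSV18}

\bibitem[Bar75]{Bar} D. Barlet, \emph{Espace analytique r\'eduit des cycles analytiques complexes compacts d'un espace analytique complexe de dimension finie}, Lecture Notes in Math. 482, Springer, 1975, 1--158.

\bibitem[Bea83]{Bea} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.

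\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon, and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Bis64]{Bis} E. Bishop, \emph{Conditions for the analyticity of certain sets}, Michigan Math. J. \textbf{11} (1964), 289--304.

\bibitem[BDPP13]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, and T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. \textbf{22} (2013), 201--248.

\bibitem[BR75]{BR} D. Burns and M. Rapoport, \emph{On the Torelli problem for k\"ahlerian $K3$ surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 235--273.

\bibitem[Fuj78]{Fuj} A. Fujiki, \emph{Closedness of the Douady spaces of compact K\"ahler spaces}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 1--52.

\bibitem[Fuj11]{Fu11} O. Fujino, \emph{Semi-stable minimal model program for varieties with trivial canonical divisor}, Proc. Japan Acad. Ser. A \textbf{87} (2011), 25--30.

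\bibitem[Fuj22]{Fu22} O. Fujino, \emph{Minimal model program for projective morphisms between complex analytic spaces}, arXiv:2201.11315.

\bibitem[Hay95]{Hay} Y. Hayakawa, \emph{Degeneration of Calabi--Yau manifold with W-P metric}, arXiv:alg-geom/9507016.

\bibitem[Huy99]{Huy} D. Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113; Erratum, ibid. \textbf{152} (2003), 209--212.

\bibitem[Huy12]{HuyB} D. Huybrechts, \emph{A global Torelli theorem for hyperk\"ahler manifolds (after M. Verbitsky)}, S\'eminaire Bourbaki, Exp. 1040, Ast\'erisque \textbf{348} (2012), 375--403.

\bibitem[Kaw99]{Kaw} Y. Kawamata, \emph{Deformations of canonical singularities}, J. Amer. Math. Soc. \textbf{12} (1999), 85--92.

\bibitem[KS60]{KS} K. Kodaira and D. C. Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960), 43--76.

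\bibitem[KLSV18]{KLSV} J. Koll\'ar, R. Laza, G. Sacc\`a, and C. Voisin, \emph{Remarks on degenerations of hyper-K\"ahler manifolds}, Ann. Inst. Fourier \textbf{68} (2018), 2837--2882. Numbering as in arXiv:1704.02731.

\bibitem[Kur62]{Kur} M. Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. \textbf{75} (1962), 536--577.

\bibitem[Lai11]{Lai} C.-J. Lai, \emph{Varieties fibered by good minimal models}, Math. Ann. \textbf{350} (2011), 533--547.

\bibitem[Laz04]{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry, II}, Springer, 2004.

\bibitem[Loo21]{Loo} E. Looijenga, \emph{Teichm\"uller spaces and Torelli theorems for hyperk\"ahler manifolds}, Math. Z. \textbf{298} (2021), 261--279; arXiv:1912.02550.

\bibitem[Nak87]{Nak} N. Nakayama, \emph{The lower semi-continuity of the plurigenera of complex varieties}, Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math. \textbf{10} (1987), 551--590.

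\bibitem[Nam06]{Nam} Y. Namikawa, \emph{On deformations of $\bQ$-factorial symplectic varieties}, J. Reine Angew. Math. \textbf{599} (2006), 97--110.

\bibitem[Sch73]{Sch} W. Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. \textbf{22} (1973), 211--319.

\bibitem[Siu98]{Siu} Y.-T. Siu, \emph{Invariance of plurigenera}, Invent. Math. \textbf{134} (1998), 661--673.

\bibitem[Tak08]{Tak} S. Takayama, \emph{On uniruled degenerations of algebraic varieties with trivial canonical divisor}, Math. Z. \textbf{259} (2008), 487--501.

\bibitem[Ver13]{Ver} M. Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986.

\bibitem[Wan97]{Wang} C.-L. Wang, \emph{On the incompleteness of the Weil--Petersson metric along degenerations of Calabi--Yau manifolds}, Math. Res. Lett. \textbf{4} (1997), 157--171.

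\bibitem[Yau78]{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge--Amp\`ere equation, I}, Comm. Pure Appl. Math. \textbf{31} (1978), 339--411.

\end{thebibliography}
\end{document}
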